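\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\clC}{\mathcal C}
\newcommand{\clF}{\mathcal F}
\newcommand{\clG}{\mathcal G}
\newcommand{\clK}{\mathcal K}
\newcommand{\clL}{\mathcal L}
\newcommand{\clM}{\mathcal M}
\newcommand{\clN}{\mathcal N}
\newcommand{\clO}{\mathcal O}
\newcommand{\MM}{\mathfrak M}
\newcommand{\Mbar}{\overline M}
\newcommand{\Kg}{\clK^{\vec g}}
\newcommand{\Pg}{P_n^{\vec g}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\age}{age}

\title[Genus $0$ maps to root gerbes]{Genus $0$ twisted stable maps to root gerbes:\\
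a short proof of the structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andreini, Jiang and Tseng showed that the moduli stack of pointed genus $0$
twisted stable maps to a root gerbe $\sqrt[r]{\clL/X}$, with fixed monodromies,
is itself a root gerbe over a root stack of $\Mbar_{0,n}(X,\beta)$. We give a
short proof. Rather than constructing the universal root of $\clL$ from boundary
divisors, we restrict it to one marked point. This also presents the gerbe by a
line bundle made from $\clL$ and a single cotangent line. The comparison of
genus $0$ Gromov-Witten invariants follows by flat pullback.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

According to the decomposition conjecture of \cite{HHPS}, the Gromov-Witten
theory of a $\mu_r$-banded gerbe over a variety $X$ should split into $r$ copies
of the theory of $X$. The first nontrivial gerbes on which to test this are the
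stacks $\clG=\sqrt[r]{\clL/X}$ of $r$-th roots of a line bundle $\clL$ on a
smooth projective variety. Andreini, Jiang and Tseng \cite{AJT1} settled this
case in genus $0$. Higher genus and more general banded gerbes were treated later
in \cite{AJT2} and \cite{TT}.

The main result of \cite{AJT1} is finer than a comparison of invariants. Let
$\clK_{0,n}(\clG,\beta)^{\vec g}$ be the stack of twisted stable maps with
monodromies $\vec g\in\mu_r^n$ at the marked points. Passing to coarse spaces
gives a morphism which factors as
\begin{equation}\label{eq:factor}
p:\clK_{0,n}(\clG,\beta)^{\vec g}\overset{t}{\longrightarrow}\Pg
\overset{q}{\longrightarrow}\Mbar_{0,n}(X,\beta),
\end{equation}
where $q$ extracts roots of prescribed orders along the boundary. Theorems 3.19
and 3.20 of \cite{AJT1} assert that $t$ is a $\mu_r$-gerbe, and that this gerbe
is the stack of roots of a line bundle.

The proof given there follows the method of Bayer and Cadman \cite{BC}, who did
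the case where $X$ is a point. It builds a morphism \emph{to} the moduli stack,
so it has to produce a universal twisted stable map. For this one identifies the
universal twisted curve with a root stack over a stack of $(n+1)$-pointed
weighted curves. One then writes a candidate root as a combination of boundary
divisors, computes its degree on every component of every fiber, descends the
discrepancy to the base, and checks representability.

We build a morphism \emph{from} the moduli stack, where the universal root is
already present. Write $g_i=\exp(2\pi\sqrt{-1}\rho_i/r)$, and let $\bbL_i$ be the
cotangent line of the coarse curve at the $i$-th marked point. After a twist by
that point, the fiber of the universal root there is an $r$-th root of
\[
\clN_i:=ev_i^*\clL\otimes\bbL_i^{\otimes\rho_i}.
\]
Since a morphism of $\mu_r$-gerbes is automatically invertible, it follows that
\[
\clK_{0,n}(\clG,\beta)^{\vec g}\simeq\sqrt[r]{\clN_i/\Pg}.
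\]
This is Theorem \ref{thm:root}. That $t$ is a gerbe, Theorem \ref{thm:gerbe},
comes from the same fact about gerbes together with a system of linear equations
on a tree. Neither proof uses boundary divisors, a model of the universal curve,
or cohomology of line bundles in families. Log structures appear only because the
base stack of \cite{AJT1} is defined through them. No result of \cite{AJT1} is
used. The gerbe statement is proved for all $n\geq0$. The root gerbe statement
needs $n\geq1$, as is tacitly assumed in \cite{AJT1}; Remark \ref{rmk:unpointed}
shows that it can fail for $n=0$.

Several ingredients are borrowed. The plan of proving that $t$ is a gerbe from
its \'etaleness and its geometric points is that of \cite{AJT1}, and \'etaleness
of stacks of roots is known in every genus \cite{Ch}, \cite{AJT2}. The equations
on the dual graph occur in Chiodo's work \cite{Ch}, and their solutions are the
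weightings modulo $r$ of \cite{JPPZ}. Restricting a universal root to a marked
point is a familiar way of relating tautological classes on moduli of $r$-spin
curves \cite{JKV}. What we add is the observation that this restriction
identifies the whole moduli stack, so that the Bayer-Cadman construction can be
omitted. That construction does yield a divisorial formula for the universal
root, which is not part of the structure theorem and which we do not rederive.

Section \ref{sec:pre} collects the standard facts we need, and Section
\ref{sec:moduli} proves the two structure theorems. The consequences for virtual
classes and invariants are drawn in Section \ref{sec:GW}. Appendix \ref{sec:app}
covers products of root gerbes.

\subsection*{Conventions}
Everything is defined over $\bbC$, and $k$ denotes an algebraically closed field
containing $\bbC$. We fix a smooth projective variety $X$, a line bundle $\clL$
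on $X$, an integer $r\geq1$ and a curve class $\beta$. Twisted curves are
balanced and of genus $0$. Chow groups have rational coefficients. Statements of
\cite{AJT1} are numbered as in its arXiv version.

\section{Preliminaries}\label{sec:pre}

\subsection{Twisted stable maps}
Our references are \cite{AV} and \cite{AGV}. For a twisted curve $\clC$ over $S$
we write $\pi:\clC\to C$ for the coarse curve, $\sigma_i\subset\clC$ for the
marked gerbes and $p_i:S\to C$ for the sections below them. The \emph{index} of a
geometric point of $\clC$ is the order of its stabilizer. It is $1$ away from the
nodes and marked points. A marked gerbe $\sigma_i$ of index $b$ is a
$\mu_b$-gerbe over $S$, and it is a Cartier divisor on $\clC$ with
$b\sigma_i=\pi^*p_i$. We have $R\pi_*\clO_\clC=\clO_C$. In particular
$\Gamma(\clC,\clO_\clC)=\Gamma(S,\clO_S)$.

A twisted stable map is a representable morphism from a twisted curve whose
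coarse map is stable. Representability means injectivity on the stabilizers of
geometric points \cite[Lemma 4.4.3]{AV}. When the target $\clG$ is a proper
Deligne-Mumford stack with projective coarse space, the $n$-pointed twisted
stable maps of class $\beta$ form a proper Deligne-Mumford stack
$\clK_{0,n}(\clG,\beta)$ \cite[Theorem 1.4.1]{AV}.

\subsection{Root gerbes}\label{sec:roots}
An \emph{$r$-th root} of a line bundle $F$ on a Deligne-Mumford stack $Y$ is a
line bundle $M$ with an isomorphism $\phi:M^{\otimes r}\to F$. \'Etale locally,
roots exist and any two are isomorphic. Their automorphisms are the scalars in
$\mu_r$. So they form a $\mu_r$-gerbe $\sqrt[r]{F/Y}$ over $Y$, called a
\emph{root gerbe}. We will use the following elementary fact twice.

\begin{lem}[{\cite[Lemma 12.2.4]{OlBook}}]\label{lem:gerbe}
A morphism between $\mu_r$-gerbes on a site which induces the identity on $\mu_r$
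is an equivalence.
\end{lem}

Indeed, it is fully faithful because a map of $\mu_r$-torsors is bijective, and
every object of the target is locally in its essential image.

From now on $\clG=\sqrt[r]{\clL/X}$. A twisted stable map to $\clG$ consists of
a twisted curve $\clC$, a stable map $f:C\to X$, and an $r$-th root $(M,\phi)$ of
$\pi^*f^*\clL$ which is \emph{faithful}. By this we mean that every stabilizer of
$\clC$ acts faithfully on the fiber of $M$.

\subsection{Line bundles over twisted curves}
Let $\clC$ be a twisted curve over $k$. Its components $\clC_v$ are smooth with
coarse space $\bbP^1$, and its dual graph is a tree. A \emph{flag} at $v$ is a
marked point or a node lying on $\clC_v$, regarded as a point of $\clC_v$. Thus a
node gives two flags $h$ and $\bar h$.

Let $h$ be a flag at $v$, of index $b_h$. The characters of its stabilizer are
the powers of the fiber of $\clO_{\clC_v}(h)$ at $h$, which is the tangent line
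of $\clC_v$. If the fiber of a line bundle $M$ is the $m$-th power, we set
$\age_hM=m/b_h\in\bbQ/\bbZ$. The action on this fiber is faithful exactly when
$\age_hM$ has order $b_h$.

\begin{lem}\label{lem:pic}
Taking degrees on components and ages at flags identifies $\Pic\clC$ with the
group of collections $\delta_v\in\bbQ$, $a_h\in\frac1{b_h}\bbZ/\bbZ$ such that
\begin{equation}\label{eq:tree}
\sum_{h\text{ at }v}a_h\equiv\delta_v \pmod{\bbZ}\quad\text{for each }v,
\qquad a_h+a_{\bar h}=0\quad\text{for each node}.
\end{equation}
\end{lem}

\begin{proof}
Every line bundle on $\clC_v$ is isomorphic to
$\pi^*\clO_{\bbP^1}(c)\otimes\clO(\sum m_hh)$ for unique integers $c$ and
$0\leq m_h<b_h$ \cite[\S3]{Ca}. This bundle has ages $m_h/b_h$ and degree
$c+\sum m_h/b_h$, so the first relation describes $\Pic\clC_v$.

A line bundle on $\clC$ consists of line bundles $M_v$ on the components and, at
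each node, an equivariant isomorphism between the two fibers. As the node is
balanced, such an isomorphism exists if and only if $a_h+a_{\bar h}=0$. It is
then unique up to a scalar. This scalar does not affect the isomorphism class,
since we may rescale all the $M_v$ on one side of the node.
\end{proof}

\subsection{The stack of twisted curves}
Let $\MM_{0,n}$ and $\MM_{0,n}^{tw}$ be the stacks of prestable and of twisted
curves. For a prestable curve $C/S$, let $\clM_S$ be the pullback to $S$ of the
boundary log structure of $\MM_{0,n}$. Its characteristic monoid at a geometric
point is free on the nodes $e$ of the fiber. A \emph{simple extension} of
$\clM_S$ is a morphism to a locally free log structure which on each
characteristic stalk has the form
$\bigoplus_e\mathbb N\to\bigoplus_e\mathbb N$, $(x_e)\mapsto(b_ex_e)$, with all
$b_e\geq1$.

\begin{thm}[Olsson {\cite[\S1]{Ol}}]\label{thm:olsson}
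The stack $\MM_{0,n}^{tw}$ is a smooth algebraic stack, and
$\MM_{0,n}^{tw}\to\MM_{0,n}$ is flat, of Deligne-Mumford type and of relative
dimension $0$. Twisted curves with coarse curve $C/S$ and given indices at the
marked points are equivalent to simple extensions of $\clM_S$, compatibly with
base change. Under this equivalence $b_e$ is the index of the node $e$.
\end{thm}

\section{Moduli of twisted stable maps to root gerbes}\label{sec:moduli}

\subsection{Components and their base stacks}\label{sec:base}
Fix $n\geq0$ and $\vec g=(g_1,\dots,g_n)\in\mu_r^n$. Let $r_i$ be the order of
$g_i$ and write
\[
g_i=\exp(2\pi\sqrt{-1}\,\theta_i),\qquad
\theta_i=\frac{m_i}{r_i}=\frac{\rho_i}{r}\in[0,1).
\]
The component $\Kg=\clK_{0,n}(\clG,\beta)^{\vec g}$ is the open and closed
substack on which $\age_{\sigma_i}M=\theta_i$ for all $i$. Put
\[
\Mbar=\Mbar_{0,n}(X,\beta),\qquad P=\Mbar\times_{\MM_{0,n}}\MM_{0,n}^{tw}.
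\]
The objects of $P$ are pairs $(\clC,f)$, and forgetting the root defines
$t:\Kg\to P$. Isomorphisms of twisted curves have no nontrivial $2$-automorphisms
\cite[Lemma 4.2.3]{AV}. Hence the fiber of $t$ over $(\clC,f)$ is the groupoid of
faithful $r$-th roots of $\pi^*f^*\clL$ on the fixed curve $\clC$, with ages
$\theta_i$ at the marked points. We call these roots the \emph{lifts} of
$(\clC,f)$.

For a stable map $f:C\to X$ over $k$ and a union $A$ of components of $C$, set
\begin{equation}\label{eq:theta}
\theta(A)=\frac1r\deg(f^*\clL|_A)-\sum_{p_i\in A}\theta_i\ \in\ \tfrac1r\bbZ/\bbZ.
\end{equation}
This is additive over the components of $A$. We call $\vec g$
\emph{$\beta$-admissible} if $\theta(C)=0$, that is, if
\begin{equation}\label{eq:adm}
g_1\cdots g_n=\zeta_\beta,\qquad\text{where }
\zeta_\beta:=\exp\Big(\frac{2\pi\sqrt{-1}}{r}\int_\beta c_1(\clL)\Big).
\end{equation}
A node $e$ with flags $h,\bar h$ cuts $C$ into two sides $A_h$ and $A_{\bar h}$,
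where $A_h$ contains the component carrying $h$. For admissible $\vec g$ we have
$\theta(A_h)=-\theta(A_{\bar h})$, and we let $r_e$ be the order of this element.

\begin{defn}\label{def:P}
For admissible $\vec g$, let $\Pg\subset P$ be the full substack of pairs
$(\clC,f)$ such that, in every geometric fiber, $\sigma_i$ has index $r_i$ and
each node $e$ has index $r_e$.
\end{defn}

This is the stack with the same name in \cite[\S\S3.3--3.4]{AJT1}. There it is
introduced as the pullback to $\Mbar$ of a Matsuki-Olsson root stack \cite{MO}.
By the definition of such stacks, an object is a stable map over $S$ with a
simple extension of $\clM_S$ having prescribed multipliers $b_e$. If one side of
$e$ has class $\beta'$ and carries the markings in $T$, the prescribed multiplier
is the order of $\frac1r\int_{\beta'}c_1(\clL)-\sum_{i\in T}\theta_i$ in
$\bbQ/\bbZ$. This is $r_e$, so Theorem \ref{thm:olsson} turns that definition
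into ours.

\subsection{Gerbe structures on components}

\begin{prop}\label{prop:points}
A point $(\clC,f)\in P(k)$ has a lift if and only if $\vec g$ is admissible and
$(\clC,f)$ lies in $\Pg$. The lift is then unique up to isomorphism.
\end{prop}

\begin{proof}
Let $(M,\phi)$ be a lift. The degrees of $M$ and its ages at the marked points
are prescribed. For a nodal flag $h$, sum the first relation of \eqref{eq:tree}
over the components of $A_h$. The nodes interior to $A_h$ cancel, and what
remains determines $a_h$. Altogether,
\begin{equation}\label{eq:solution}
\delta_v=\frac1r\deg(f^*\clL|_{C_v}),\qquad a_{\sigma_i}=\theta_i,\qquad
a_h=\theta(A_h).
\end{equation}
Summing over all components instead gives $\theta(C)=0$. Since $M$ is faithful,
each index is the order of the corresponding age, so $(\clC,f)$ lies in $\Pg$.
By Lemma \ref{lem:pic}, the values \eqref{eq:solution} determine $M$. Two choices
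of $\phi$ differ by an element of $k^*$, and an $r$-th root of that element gives
an isomorphism between the two lifts.

Conversely, let $\vec g$ be admissible and let $(\clC,f)$ lie in $\Pg$. Define
$\delta_v$ and $a_h$ by \eqref{eq:solution}. Then each age has order equal to the
index of its flag, and $a_h+a_{\bar h}=\theta(C)=0$ at each node. The components
other than $C_v$ are partitioned by the curves $A_{\bar h}$, as $h$ runs over the
nodal flags at $v$. Summing over these flags, we get
\[
\sum_ha_h=-\sum_h\theta(A_{\bar h})=\theta(C_v)
\equiv\delta_v-\sum_{p_i\in C_v}\theta_i .
\]
So \eqref{eq:tree} holds, and Lemma \ref{lem:pic} provides a faithful line bundle
$M$ with these degrees and ages. The bundles $M^{\otimes r}$ and $\pi^*f^*\clL$
have equal degrees and zero ages, so they are isomorphic by the same lemma.
\end{proof}

In particular, when $\Mbar$ is nonempty, \eqref{eq:adm} holds if and only if
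$\Kg$ is nonempty. The latter is the definition of admissibility in \cite{AJT1}.

\begin{thm}\label{thm:gerbe}
Let $n\geq0$ and let $\vec g$ be $\beta$-admissible. Then $\Pg$ is open in $P$,
and $t:\Kg\to\Pg$ is a $\mu_r$-gerbe, with $\mu_r$ acting by scalars on the root.
\end{thm}

\begin{proof}
We first check that $t:\Kg\to P$ is \'etale. Let $(\clC,f)\in P(S)$, let
$S_0\subset S$ be defined by a nilpotent ideal, and put
$\clC_0=\clC\times_SS_0$. The stacks $\clC$ and $\clC_0$ have the same \'etale
site. On this site, restriction is a morphism of $\mu_r$-gerbes from the roots of
$\pi^*f^*\clL$ to the roots of $\pi^*f^*\clL|_{\clC_0}$. It is an equivalence by
Lemma \ref{lem:gerbe}. Ages and faithfulness are tested at geometric points, so
lifts over $S$ are equivalent to lifts over $S_0$. Both stacks being locally of
finite type, it follows that $t$ and its diagonal are \'etale.

The image of $t$ is therefore open, and it is $\Pg$ by Proposition
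\ref{prop:points}. The uniqueness in that proposition says that the diagonal of
$t$ is surjective. An \'etale surjection has sections \'etale locally. Thus over
$\Pg$ lifts exist locally and any two are locally isomorphic. Finally, an
automorphism of a lift over $S$ is a function $u$ on $\clC$ with $u^r=1$, that
is, an element of $\mu_r(S)$.
\end{proof}

\subsection{Root gerbe structures on components}
For $1\leq i\leq n$, let $ev_i=f\circ p_i:\Pg\to X$, and let
$\bbL_i=p_i^*\clO_C(-p_i)$ be the cotangent line bundle. Both come from $\Mbar$.

\begin{thm}\label{thm:root}
Let $n\geq1$ and let $\vec g$ be $\beta$-admissible. For each $i$ there is a
canonical isomorphism of $\mu_r$-gerbes over $\Pg$,
\[
\Kg\simeq\sqrt[r]{\clN_i/\Pg},\qquad
\clN_i=ev_i^*\clL\otimes\bbL_i^{\otimes\rho_i}.
\]
\end{thm}

\begin{proof}
Let $(\clC,f,M,\phi)$ be an object of $\Kg$ over $S$. The line bundle
$M(-m_i\sigma_i)$ has age $\theta_i-m_i/r_i=0$ along $\sigma_i$. Its restriction
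to the gerbe $\sigma_i\to S$ therefore descends canonically to a line bundle $N$
on $S$. Since $rm_i\sigma_i=\rho_ir_i\sigma_i=\pi^*(\rho_ip_i)$, the isomorphism
$\phi$ gives
\[
M(-m_i\sigma_i)^{\otimes r}\simeq\pi^*\big(f^*\clL\otimes\clO_C(-\rho_ip_i)\big).
\]
Restricting to $\sigma_i$ and descending to $S$, we obtain
$N^{\otimes r}\simeq\clN_i|_S$. The construction commutes with isomorphisms and
with base change, so it defines a morphism $\Kg\to\sqrt[r]{\clN_i/\Pg}$ over
$\Pg$. Multiplication by $\zeta\in\mu_r$ on $M$ induces multiplication by $\zeta$
on $N$. By Theorem \ref{thm:gerbe} and Lemma \ref{lem:gerbe}, the morphism is an
isomorphism.
\end{proof}

\begin{rmk}\label{rmk:unpointed}
The line bundle in \cite{AJT1} is built by singling out the $n$-th marked point,
so $n\geq1$ is implicit there. The hypothesis cannot be dropped. Take $n=0$,
$X=\bbP^2$, $\clL=\clO(1)$, $r=2$, and $\beta$ the class of a conic. Then
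\eqref{eq:adm} holds. Over $K=\bbC(a,b)$, the conic $x^2-ay^2=bz^2$ has no
rational point, as one sees from the parity of the orders of vanishing along
$b=0$. Its embedding is a $K$-point of $\Pg$. A lift over $K$ would give a line
bundle of degree $1$ on the conic, and hence a rational point by Riemann-Roch. So
$t$ has no section over this $K$-point. A root gerbe, however, has a section over
every field-valued point. The same obstruction, the Brauer class of a conic,
appears for moduli of cyclic covers in \cite{Lo}.
\end{rmk}

\section{Gromov-Witten invariants}\label{sec:GW}

We now recover the applications made in \cite[\S4]{AJT1}. The pushforward formula
is obtained there from a theorem of Costello (see \cite{HW} for its precise
hypotheses). Since $p$ is flat, ordinary flat pullback is enough.

\subsection{Virtual fundamental class}

\begin{thm}\label{thm:vir}
If $\vec g$ is $\beta$-admissible, then $p:\Kg\to\Mbar$ is proper and flat, and
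\[
[\Kg]^{vir}=p^*[\Mbar]^{vir},\qquad p_*[\Kg]^{vir}=\frac1r[\Mbar]^{vir}.
\]
\end{thm}

\begin{proof}
Write $p=q\circ t$ as in \eqref{eq:factor}. We saw in Section \ref{sec:base} that
$q$ is the pullback of a Matsuki-Olsson root stack. By
\cite[Theorem 4.1]{MO} it has, \'etale locally on $\Mbar$, the form
$[U'/H]\to U$ with
\[
U'=\Spec_U\clO_U[z_e]_e/(z_e^{r_e}-s_e)_e,\qquad H=\prod_e\mu_{r_e},
\]
where $s_e$ is the smoothing parameter of the node $e$. As $U'\to U$ is finite
and flat of degree $|H|$, the morphism $q$ is proper and flat, with all fibers of
degree $1$. The $\mu_r$-gerbe $t$ is proper and \'etale of degree $1/r$. Hence
$p_*p^*$ is multiplication by $1/r$ on Chow groups, and it remains to prove the
first equality.

The morphism $\MM_{0,n}^{tw}\to\MM_{0,n}$ is flat and $\Kg\to P$ is \'etale. So
the cotangent complex and the intrinsic normal cone of $\Kg$ over
$\MM_{0,n}^{tw}$ are the pullbacks of those of $\Mbar$ over $\MM_{0,n}$
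\cite[\S7]{BF}. Let $\varpi,\tilde\varpi$ be the universal curves over $\Mbar$
and $\Kg$, and let $f,\tilde f$ be the universal maps. The two relative
obstruction theories are
\[
E=(R\varpi_*f^*T_X)^\vee,\qquad
\tilde E=(R\tilde\varpi_*\tilde f^*T_\clG)^\vee ,
\]
see \cite{BF} and \cite[\S4.5]{AGV}. Because $\epsilon:\clG\to X$ is \'etale,
$\tilde f^*T_\clG$ is the pullback of $f^*T_X$. The equality
$R\pi_*\clO_\clC=\clO_C$, the projection formula and flat base change then give
$\tilde E\simeq p^*E$. The maps from $E$ and $\tilde E$ to the cotangent
complexes are induced by the differentials of $f$ and $\tilde f$. They correspond
under this isomorphism because $\epsilon\circ\tilde f=f\circ\pi$.

Thus the cone which defines $[\Kg]^{vir}$, with its embedding in a vector bundle
stack, is the flat pullback of the one which defines $[\Mbar]^{vir}$.
Intersection with the zero section commutes with flat pullback, and the first
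equality follows.
\end{proof}

\subsection{Genus $0$ invariants}
The sectors of the inertia stack of $\clG$, and of its rigidification, are
indexed by $g\in\mu_r$. Each is a gerbe over $X$, so pullback identifies its
complex cohomology with that of $X$. Let $\alpha_g$ be the class on the sector
$g$ corresponding to $\alpha\in H^*(X,\bbC)$. For a character $\chi$ of $\mu_r$,
put $\alpha_\chi=\frac1r\sum_g\chi(g)^{-1}\alpha_g$. We normalize invariants as in
\cite{AJT1}: they are integrals over $[\clK_{0,n}(\clG,\beta)]^{vir}$, with
descendant classes $\bar\psi_i=c_1(\bbL_i)$.

\begin{thm}\label{thm:GW}
Let $\alpha_1,\dots,\alpha_n\in H^*(X,\bbC)$ and $k_1,\dots,k_n\geq0$, and put
$I=\langle\prod_i\alpha_i\bar\psi_i^{k_i}\rangle^X_{0,n,\beta}$. Then
\[
\Big\langle\prod_i(\alpha_i)_{g_i}\bar\psi_i^{k_i}\Big\rangle^\clG_{0,n,\beta}
=\begin{cases}I/r&\text{if }g_1\cdots g_n=\zeta_\beta,\\
0&\text{otherwise,}\end{cases}
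\]
and for characters $\chi_1,\dots,\chi_n$ of $\mu_r$,
\[
\Big\langle\prod_i(\alpha_i)_{\chi_i}\bar\psi_i^{k_i}\Big\rangle^\clG_{0,n,\beta}
=\frac{I}{r^2}\sum_{\chi\in\widehat{\mu_r}}\chi(\zeta_\beta)^{-1}
\prod_i\delta_{\chi,\chi_i}.
\]
\end{thm}

\begin{proof}
If $\vec g$ is not admissible, $\Kg$ is empty by Proposition \ref{prop:points}.
If it is, the integrand on $\Kg$ is the pullback under $p$ of the integrand on
$\Mbar$, and Theorem \ref{thm:vir} gives the first formula. Its right side equals
$r^{-2}I\sum_\chi\chi(\zeta_\beta^{-1}g_1\cdots g_n)$. Multiply by
$r^{-n}\prod_i\chi_i(g_i)^{-1}$ and sum over $\vec g$. Orthogonality of
characters gives the second formula.
\end{proof}

Summing over $n$ and $\beta$ yields the decomposition of genus $0$ descendant
potentials,
\[
\clF^0_\clG\big((\mathbf u_\chi)_\chi;Q\big)
=\frac1{r^2}\sum_{\chi\in\widehat{\mu_r}}\clF^0_X(\mathbf u_\chi;Q_\chi),
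\qquad Q_\chi^\beta=\chi(\zeta_\beta)^{-1}Q^\beta ,
\]
where $\mathbf u_\chi$ denotes the descendant variables attached to the classes
$\alpha_\chi$.

\appendix

\section{Banded abelian gerbes}\label{sec:app}

Let $G=\prod_{j=1}^l\mu_{r^{(j)}}$, and let $\clG$ be the fiber product over $X$
of root gerbes $\sqrt[r^{(j)}]{\clL^{(j)}/X}$. By the Kummer sequence, these are
exactly the essentially trivial $G$-gerbes considered in
\cite[Appendix A]{AJT1}.

For $\vec g\in G^n$, let $r_i$ be the order of $g_i$, and write the $j$-th
coordinate of $g_i$ as $\exp(2\pi\sqrt{-1}\,\theta_i^{(j)})$ with
$\theta_i^{(j)}=\rho_i^{(j)}/r^{(j)}\in[0,1)$. Applied to each $j$, formula
\eqref{eq:theta} defines a vector $\theta(A)\in(\bbQ/\bbZ)^l$. As before,
$\vec g$ is admissible if $\theta(C)=0$, the integer $r_e$ is the order of
$\theta(A_h)$, and $\Pg$ is given by Definition \ref{def:P}.

\begin{thm}
For admissible $\vec g$, the stack $\clK_{0,n}(\clG,\beta)^{\vec g}$ is a
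$G$-gerbe over $\Pg$. If $n\geq1$, then for each $i$ it is the fiber product over
$\Pg$ of the gerbes of $r^{(j)}$-th roots of
$ev_i^*\clL^{(j)}\otimes\bbL_i^{\otimes\rho_i^{(j)}}$, $1\leq j\leq l$.
\end{thm}

\begin{proof}
A map $\clC\to\clG$ over $f$ is a tuple of roots $M^{(1)},\dots,M^{(l)}$. It is
representable if and only if, at each flag, the vector of their ages has order
equal to the index. In the proof of Proposition \ref{prop:points}, the values
\eqref{eq:solution} were derived without using faithfulness, and a root with
these values exists as soon as each age is killed by the index of its flag.
Applying this to each $j$ shows that the proposition holds for $\clG$. The proof
of Theorem \ref{thm:gerbe} then applies with $G$ in place of $\mu_r$, as does
Lemma \ref{lem:gerbe}.

Finally, the restrictions to $\sigma_i$ of the bundles
$M^{(j)}(-r_i\theta_i^{(j)}\sigma_i)$ descend to the base. As in the proof of
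Theorem \ref{thm:root}, they define a morphism of $G$-gerbes to the stated fiber
product, and such a morphism is an isomorphism.
\end{proof}

\end{document}
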